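\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of the energy bound for isotopies of loose Legendrians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakamura's theorem that an isotopy of closed loose
Legendrians of dimension at least two can be $C^0$-approximated by one of
arbitrarily small energy, once a fixed price has been paid in a loose chart at
either end. The only substantial input is Murphy's classification of loose
Legendrians, in its plain form without $C^0$-control.
\end{abstract}

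\maketitle

\section{Introduction}

Moving a closed Legendrian submanifold usually costs energy. For loose
Legendrians, whose isotopy problem Murphy \cite{Mur12} reduced to topology,
Nakamura \cite{Nak24} showed that almost the entire cost can be confined to the
loose charts at the two ends of the isotopy. The purpose of this note is to give
a simpler proof of that result.

Throughout, $(M^{2n+1},\alpha)$ is a manifold with a contact form, $n\ge2$, and
$L$ is a closed connected $n$-manifold. We fix a Riemannian metric on $M$ and call
two maps \emph{$\delta$-close} if their uniform distance is less than $\delta$.
Contact isotopies $\phi_t$, $t\in[0,1]$, start at the identity and have compact
support. The Hamiltonian of $\phi_t$ is given by
$H_t\circ\phi_t=\alpha(\partial_t\phi_t)$, and its \emph{energy} \cite{She17} is
\[
\|\phi_t\|_\alpha=\int_0^1\max_M|H_t|\,dt .
\]
The energy of a contactomorphism of an open set $U$ is the infimum of the energies
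of the contact isotopies with compact support in $U$ that end at it.

Dimitroglou Rizell and Sullivan \cite{DRS20} bounded from below, in terms of Reeb
chords, the energy needed to displace a Legendrian in a contactization. They also
displaced a stabilized sphere with small energy, and conjectured that this is a
general feature of stabilized Legendrians. For $n\ge2$, Nakamura deduced the
conjecture from the following theorem, which is \cite[Theorem 1.2]{Nak24}.

\begin{thm}\label{thm:main}
For $i\in\{0,1\}$, let $U_i\subseteq M$ be open and let $\eps_i>0$. Suppose that the
time-one map of every contact isotopy with compact support in $U_i$ has energy less
than $\eps_i$ as a contactomorphism of $U_i$. Let $f_t\colon L\to M$, $t\in[0,1]$,
be a Legendrian isotopy such that $f_i(L)\cap U_i$ is loose in $U_i$ for
$i\in\{0,1\}$. Then for all $\eta,\delta>0$ there are contact isotopies $\psi^0_t$,
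$\phi_t$, $\psi^1_t$ such that
\begin{enumerate}
\item[(a)] $\psi^i_t$ has compact support in $U_i$ and $\|\psi^i_t\|_\alpha<\eps_i$;
\item[(b)] $\|\phi_t\|_\alpha<\eta$;
\item[(c)] $\psi^1_1\circ\phi_1\circ\psi^0_1\circ f_0=f_1$;
\item[(d)] $\phi_t\circ\psi^0_1\circ f_0$ is $\delta$-close to $f_t$ for every
$t\in[0,1]$.
\end{enumerate}
The concatenation of the three isotopies thus has energy less than
$\eps_0+\eps_1+\eta$.
\end{thm}

The proof in \cite{Nak24} perturbs $f_0$ to a non-Legendrian embedding and
approximates that embedding by a loose Legendrian. It moves the non-Legendrian
cheaply by a theorem of Rosen and Zhang \cite{RZ20}, in the parametrized form due to
Dimitroglou Rizell and Sullivan \cite{DRS22}. It needs a $C^0$-close version of that
theorem, and $C^0$-close versions of both the existence and the uniqueness part of
Murphy's h-principle, which are obtained by going back into her wrinkling argument.
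The same scheme is recalled in the recent work of del Pino and Nakamura \cite{dPN26}
on overtwisted disks, and we know of no other proof.

We use neither the theorem on non-Legendrians nor the existence h-principle, and we
use uniqueness only in its qualitative form. The proof has three ingredients.
\begin{enumerate}
\item The isotopy breaks up into finitely many moves $f\mapsto\theta\circ f$, where
$\theta$ is a contactomorphism supported in a small $1$-jet chart, with coordinates
$(q,p,z)$, in which $f$ is the zero section (Lemma~\ref{lem:frag}).
\item In a thin slab $\{|z|<b\}$ of the chart, any two loose Legendrians in the
formal class of the zero section are joined by a cheap isotopy
(Lemma~\ref{lem:slab}).
\item However thin the slab is, one of these loose Legendrians, say $h$, misses the
support of $\theta$, because there is still room in the $p$-direction
(Lemma~\ref{lem:hole}).
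\end{enumerate}
Since $\theta\circ h=h$, the Legendrian $h$ lies both in the slab around $f$ and in
the slab around $\theta\circ f$. Each move can therefore be traded for two cheap
isotopies. All of this happens in small charts, so the $C^0$-estimate needs no
separate argument.

The individual devices are known. The rescaling in (2) comes from \cite{DRS20} and is
also used in \cite{Nak24}. Fragmenting an isotopy \cite{Ban97} and then avoiding the
support of each piece is the mechanism behind the results on non-Lagrangians and
non-Legendrians in \cite{Ush14,RZ20,DRS22}; see especially the proof of
\cite[Theorem B]{DRS22}. Zigzag fronts whose slope stays away from zero are used to
build positive loops in \cite{CFP17}. The formal isotopy in (3) is modelled on the
one for stabilizations in \cite[Section 2]{CE14}, and a similar statement about spun
knots appears in \cite{FdPZ25}. Our contribution is to combine (2) and (3), which
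lets that mechanism act directly on loose Legendrians.

The same proof gives the one-sided statement behind the displacement bounds of
\cite{Nak24}.

\begin{cor}\label{cor:displace}
Let $U_0$, $\eps_0$ and $f_t$ be as in Theorem~\ref{thm:main}, with no assumption at
$t=1$. For every neighbourhood $\Omega$ of $f_1(L)$ and every $\eta>0$, some contact
isotopy of energy less than $\eps_0+\eta$ carries $f_0(L)$ into $\Omega$.
\end{cor}

For instance, suppose that the union of the Reeb trajectories through $f_0(L)$ is
closed and misses $f_1(L)$. Taking its complement for $\Omega$ shows that $f_0(L)$
has displacement energy at most $\eps_0$.

\section{The energy of a Legendrian isotopy}

The \emph{length} of a Legendrian isotopy $g_t\colon L\to M$ is
\[
\ell(g_t)=\int\max_L|\alpha(\partial_tg_t)|\,dt .
\]
It is unchanged by reversing or reparametrizing time, and it is additive under
concatenation. We always make concatenations smooth by reparametrizing time. We say
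that $g_t$ is \emph{supported in} an open set $O\subseteq M$ if it is constant
outside a compact subset of $g_0^{-1}(O)$ and maps $g_0^{-1}(O)$ into $O$. In that
case $g_t^{-1}(O)$ is independent of $t$, and $g_t$ is also supported in every
larger open set.

\begin{lem}\label{lem:ext}
Let $g_t\colon L\to M$, $t\in[0,1]$, be a Legendrian isotopy.
\begin{enumerate}
\item[(a)] If $\ell(g_t)<\eta$, then $g_t=\phi_t\circ g_0$ for a contact isotopy with
$\|\phi_t\|_\alpha<\eta$.
\item[(b)] If $g_t$ is supported in $O$, then $g_t=\psi_t\circ g_0$ for a contact
isotopy with compact support in $O$.
\end{enumerate}
\end{lem}

\begin{proof}
By the isotopy extension theorem \cite[Theorem 2.6.2]{Gei08}, $g_t$ is induced by the
flow of some Hamiltonian $H_t$, and then $H_t\circ g_t=\alpha(\partial_tg_t)$. For
(a), multiply $H$ by a cut-off function on $M\times[0,1]$ that equals $1$ near the
trace of $g_t$ and has compact support in the open set
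\[
\bigl\{(y,t) : |H_t(y)|<\max_L|\alpha(\partial_tg_t)|+\eta-\ell(g_t)\bigr\}.
\]
For (b), use a cut-off function with compact support in $O$ that equals $1$ near the
trace of the moving part of $L$. The contact vector field remains zero wherever it
was zero, so the rest of $L$ stays fixed.
\end{proof}

Let $Q=(-1,1)\times T^{n-1}$, with coordinates $q_1\in(-1,1)$ and
$(q_2,\dots,q_n)\in T^{n-1}$. On $J^1Q$ we use the contact form
$\beta=dz-\sum p_i\,dq_i$, and we put
\[
B=\{(q,p,z)\in J^1Q : |p_1|,\dots,|p_n|,|z|<1\},\qquad
\sigma_\lambda(q,p,z)=(q,\lambda p,\lambda z).
\]
A \emph{box} for a Legendrian embedding $f\colon L\to M$ is an open set $V\subseteq M$
together with a contactomorphism $B\to V$ that maps the zero section onto
$f(L)\cap V$ and extends to a contact embedding of the compact set $\overline B$. We
call $f^{-1}(V)$ the \emph{domain} of the box. We identify $V$ with $B$ and the domain
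with $Q$, so that $f$ becomes the zero section.

Every point of $f(L)$ lies in boxes of arbitrarily small diameter. Indeed,
$[-1,1]\times T^{n-1}$ embeds in $\R^n$, and hence in $L$ as an arbitrarily small
neighbourhood of any given point. This embeds $\overline B$ in $J^1L$. For small
$\lambda>0$, the map $\sigma_\lambda$ then shrinks $\overline B$ into a standard
neighbourhood of $f(L)$ \cite[Theorem 6.2.2]{Gei08}.

We say that $f'$ is obtained from $f$ by a \emph{move in $V$} if $V$ is a box for $f$
and $f'=\theta\circ f$ for a contactomorphism $\theta$ of $M$ with compact support in
$V$. With its coordinates transported by $\theta$, the set $V$ is then a box for
$f'$ with the same domain. In particular, moves can be reversed.

\begin{lem}\label{lem:frag}
Let $f_t\colon L\to M$, $t\in[0,1]$, be a Legendrian isotopy, let $\delta>0$, and let
$x_0,x_1\in L$. There are times $0=t_0<\dots<t_N=1$ and Legendrian embeddings
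$f^0,\dots,f^N$, with $f^0=f_0$ and $f^N=f_1$, such that
\begin{enumerate}
\item $f^k$ is obtained from $f^{k-1}$ by a move in a box $V_k$ of diameter less than
$\delta$;
\item $f^k$ is $\delta$-close to $f_t$ for all $t\in[t_{k-1},t_k]$;
\item the domains $D_k$ of the boxes satisfy $x_0\in D_1$, $x_1\in D_N$, and
$D_k\cap D_{k+1}\ne\emptyset$ for $1\le k<N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H_t$ be a Hamiltonian that induces $f_t$, and fix $s\in[0,1]$. Cover $f_s(L)$ by
boxes $W_1,\dots,W_m$ for $f_s$ of diameter less than $\delta/3$. Choose functions
$\rho_j$ with compact support in $W_j$ whose sum is $1$ near $f_s(L)$. Let
$\Theta^j_t$ be the flow of $(\rho_1+\dots+\rho_j)H_t$ with $\Theta^j_s=\id$, and put
$\Theta^0_t=\id$. For all $t$ in some interval $I_s\ni s$, open in $[0,1]$, we have:
\begin{itemize}
\item each $\Theta^j_t$ is $\delta/3$-close to the identity;
\item $\Theta^m_t\circ f_s=f_t$, because $f_t(L)$ stays in the region where
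$\sum\rho_j=1$;
\item $\Theta^j_t=\Theta^{j-1}_t$ outside a fixed compact neighbourhood of
$\supp\rho_j$ in $W_j$, because trajectories starting outside it have no time to
reach $\supp\rho_j$.
\end{itemize}
Thus $\Theta^j_t\circ f_s$ is obtained from $\Theta^{j-1}_t\circ f_s$ by a move in the
box $\Theta^{j-1}_t(W_j)$, whose diameter is less than $\delta$. So for $t\in I_s$,
such moves lead from $f_s$ to $f_t$, and every embedding along the way, including
$f_t$, is $\delta/3$-close to $f_s$.

Divide $[0,1]$ into intervals $[t',t'']$, each contained in some $I_s$, and pass by
moves from $f_{t'}$ to $f_s$ and on to $f_{t''}$. Every embedding that occurs is
$\delta$-close to $f_t$ for all $t\in[t',t'']$. Since $L$ is connected, any two of its
points are joined by a chain of overlapping domains of small boxes for any given
embedding. We can therefore achieve (3) by inserting trivial moves, with
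$\theta=\id$. Finally, divide each $[t',t'']$ equally among its moves.
\end{proof}

\section{Loose Legendrians}

A \emph{formal Legendrian embedding} is a smooth embedding $e$ of an $n$-manifold,
together with a homotopy of injective bundle maps $F^s$, $s\in[0,1]$, covering $e$,
from $F^0=de$ to a map $F^1$ whose images are Lagrangian subspaces of the contact
planes. A Legendrian embedding is regarded as a formal one with $F^s=de$. A
\emph{formal isotopy} is a path of formal Legendrian embeddings. Its support is
understood as before, with the $F^s$ also constant outside the compact set.

A \emph{loose chart} for a Legendrian is an open set in which the Legendrian is
contactomorphic to Murphy's model disc \cite{Mur12}, and a connected Legendrian is
\emph{loose} if it has such a chart. We need no description of the model, only the
following theorem of Murphy. We quote it in the form given in
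\cite[Proposition 2.1(i),(ii)]{EM13}.

\begin{thm}\label{thm:murphy}
Let $Y$ be a contact manifold of dimension $2n+1\ge5$, and let $\Lambda$ be a
connected $n$-manifold.
\begin{enumerate}
\item[(i)] Every Legendrian embedding $\Lambda\to Y$ is formally isotopic to a loose
one, by a formal isotopy supported in an arbitrarily small neighbourhood of a point.
\item[(ii)] If two proper loose Legendrian embeddings $\Lambda\to Y$ are joined by a
compactly supported formal isotopy, then they are joined by a compactly supported
Legendrian isotopy.
\end{enumerate}
\end{thm}

Let $f\colon L\to M$ be a Legendrian embedding and let $O\subseteq M$ be open. A
\emph{loosening of $f$ in $O$} is a Legendrian embedding that has a loose chart in $O$
and is joined to $f$ by a formal isotopy supported in $O$. It is then also a loosening
of $f$ in every larger open set. Theorem~\ref{thm:murphy} gives two facts.
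\begin{enumerate}
\item[(L1)] If $O$ meets $f(L)$, then $f$ has a loosening in $O$.
\item[(L2)] If $f^{-1}(O)$ is connected, then any two loosenings of $f$ in $O$ are
joined by a Legendrian isotopy supported in $O$.
\end{enumerate}
For (L1) apply (i) with $Y$ a box contained in $O$, and for (L2) apply (ii) with
$Y=O$.

The \emph{slabs} of a box $V$ are the sets $S=V\cap\{|z|<b\}$ with $0<b<1$. Note that
$f^{-1}(S)$ is the whole domain $Q$, which is connected.

\begin{lem}\label{lem:slab}
Let $V$ be a box for $f$ and let $\eta>0$. If $S\subseteq V$ is a sufficiently thin
slab, then any two loosenings of $f$ in $S$ are joined by a Legendrian isotopy of
length less than $\eta$ that is supported in $S$.
\end{lem}

\begin{proof}
On $V$ the form $\alpha$ is a bounded multiple of $\beta$. It therefore suffices to
find an isotopy whose length $\ell_\beta$, measured with $\beta$, is less than $3b$.

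By (L2), the two loosenings are joined by some Legendrian isotopy $g_t$, $t\in[0,1]$,
supported in $S$. For $0<\lambda\le1$, the contact embedding $\sigma_\lambda$ maps $S$
into itself and fixes the zero section pointwise. Hence $\sigma_\lambda\circ g_t$,
extended by $f$ outside $Q$, is a Legendrian embedding of $L$. Moreover,
\[
\beta(\partial_\lambda\sigma_\lambda)=z,\qquad \sigma_\lambda^*\beta=\lambda\beta .
\]
Given $\mu\in(0,1)$, first follow $\sigma_\lambda\circ g_0$ as $\lambda$ decreases from
$1$ to $\mu$. Then follow $\sigma_\mu\circ g_t$, and finally follow
$\sigma_\lambda\circ g_1$ as $\lambda$ returns to $1$. The total $\beta$-length is at
most $b+\mu\,\ell_\beta(g_t)+b$, which is less than $3b$ for small $\mu$.
\end{proof}

\begin{lem}\label{lem:hole}
Let $V$ be a box for $f$, let $K\subseteq V$ be compact, and let $S\subseteq V$ be any
slab. Then $f$ has a loosening in $S$ whose image misses $K$.
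\end{lem}

\begin{proof}
We construct a Legendrian embedding $e$ that misses $K$ and is joined to $f$ by a
formal isotopy supported in $S$. A loosening of $e$ in $S\setminus K$, which exists by
(L1), then has the required properties.

\emph{Step 1. The embedding.} Choose $r<1$ with $K\subseteq\{|q_1|,|p_1|\le r\}$. In
the three-dimensional slab $(-1,1)^2\times(-b,b)$, with contact form
$dz-p_1\,dq_1$, consider the axis $\gamma_0(u)=(u,0,0)$, $u\in(-1,1)$. Take an
embedded arc in $\{z=0\}$ that agrees with $\gamma_0$ near both ends and goes around
the square $\{|q_1|,|p_1|\le r\}$. The usual zigzag construction approximates it by an
embedded Legendrian arc $\gamma_1$ in the same slab, which still agrees with
$\gamma_0$ near the ends and still avoids $\{|q_1|,|p_1|\le r\}$. A further small
zigzag changes the rotation number by $+1$ or $-1$, as we please, so we may assume that
the rotation number of $\gamma_1$ is zero. (See \cite[Sections 3.3 and 3.5]{Gei08} for
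both constructions.) Let $e$ be the product of $\gamma_1$ with the zero section of
$T^*T^{n-1}$, extended by $f$ outside $Q$. It is a Legendrian embedding that misses
$K$.

\emph{Step 2. The smooth isotopy.} Put $\gamma_\tau=(1-\tau)\gamma_0+\tau\gamma_1$,
and let $\bar\gamma_\tau$ be its projection to the $(q_1,p_1)$-plane. Since the rotation
number vanishes, there is a homotopy $w_\tau\colon(-1,1)\to\R^2\setminus\{0\}$ from
$\bar\gamma_0'$ to $\bar\gamma_1'$ that is constant near the ends. Choose $a<1$ so
close to $1$ that $\gamma_\tau=\gamma_0$ and $w_\tau=\bar\gamma_0'$ for $|u|\ge a$, and
that $|q_1|\le a$ on $\gamma_\tau([-a,a])$. Let $\kappa\colon(-1,1)\to(-1,1)$ have
compact support and satisfy $\kappa(u)=u$ for $|u|\le a$. Define
$e_{\tau,c}\colon Q\to S$ at the point $(u,v)\in(-1,1)\times T^{n-1}$ by
\[
(q_1,p_1,z)=\gamma_\tau(u),\qquad (q_2,\dots,q_n)=v,\qquad
p_2=c\,\kappa(u),\qquad p_3=\dots=p_n=0 .
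\]
Let $(\tau,c)$ run along three sides of the unit square:
\[
(0,0)\to(0,1)\to(1,1)\to(1,0).
\]
This leads from $f$ to $e$ through embeddings that agree with $f$ for $|u|$ near $1$.
Indeed, if $\tau\in\{0,1\}$, then $\gamma_\tau$ is an embedding. If $c=1$, then $u=p_2$
where $|q_1|\le a$, and $u=q_1$ elsewhere.

\emph{Step 3. The formal structure.} Projection along $\partial_z$ identifies
$\ker\beta$ with the $(q,p)$-space. Let $F^1$ be the bundle map into $\ker\beta$,
covering $e_{\tau,c}$, whose projection sends $\partial_u$ to $w_\tau(u)$ in the
$(q_1,p_1)$-plane and sends the coordinate vectors of $T^{n-1}$ to
$\partial_{q_2},\dots,\partial_{q_n}$. Its images are Lagrangian. Put
$F^s=(1-s)\,de_{\tau,c}+sF^1$. The projection of $F^s$ again sends the coordinate
vectors of $T^{n-1}$ to $\partial_{q_2},\dots,\partial_{q_n}$, and it sends
$\partial_u$ to
\[
(1-s)\,\bar\gamma_\tau'(u)+s\,w_\tau(u)+(1-s)\,c\,\kappa'(u)\,\partial_{p_2}.
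\]
This vector is never zero. If $\tau\in\{0,1\}$, or $|u|\ge a$, or $s=1$, its
$(q_1,p_1)$-component is $w_\tau(u)$. In the remaining case $c=\kappa'(u)=1$, and its
$p_2$-component is $1-s>0$. So every $F^s$ is injective. Finally, $F^s=de_{\tau,c}$ at
both ends of the path and for $|u|$ near $1$. We have thus built a formal isotopy from
$f$ to $e$ supported in $S$.
\end{proof}

Together, the two lemmas show that a move costs almost nothing after loosening.

\begin{prop}\label{prop:move}
Let $f'$ be obtained from $f$ by a move in a box $V$ with domain $D$, and let $\eta>0$.
There are open sets $S,S'\subseteq V$, containing $f(D)$ and $f'(D)$ respectively, with
the following property. Every loosening of $f$ in $S$ is joined to every loosening of
$f'$ in $S'$ by a Legendrian isotopy of length less than $\eta$ that is supported in
$V$.
\end{prop}

\begin{proof}
Write $f'=\theta\circ f$. If $S$ is a slab for $f$, then $S'=\theta(S)$ is a slab for
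$f'$ in the transported coordinates. Choose $S$ so thin that Lemma~\ref{lem:slab} holds
with $\eta/2$ for both. By Lemma~\ref{lem:hole}, $f$ has a loosening $h$ in $S$ that
misses $\supp\theta$. Then $h=\theta\circ h$ is also a loosening of $f'$ in $S'$. Join
each of the two given loosenings to $h$ by Lemma~\ref{lem:slab}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $i\in\{0,1\}$, let $R_i\subseteq U_i$ be a loose chart for $f_i$, and pick a point
$x_i$ in the disc $f_i^{-1}(R_i)$. Apply Lemma~\ref{lem:frag} to these points, with
$\delta/2$ in place of $\delta$. For $1\le k\le N$, apply Proposition~\ref{prop:move} to
the $k$-th move, with $\eta/N$ in place of $\eta$. This gives open subsets
\[
S_k\supseteq f^{k-1}(D_k),\qquad S_k'\supseteq f^k(D_k)
\]
of $V_k$. Put $S_0'=R_0$ and $S_{N+1}=R_1$. By part (3) of Lemma~\ref{lem:frag}, the set
$S_k'\cap S_{k+1}$ meets $f^k(L)$ for every $0\le k\le N$. By (L1) we can choose a
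loosening $g^k$ of $f^k$ in $S'_k\cap S_{k+1}$.

In particular, $g^{k-1}$ is a loosening of $f^{k-1}$ in $S_k$, and $g^k$ is a loosening
of $f^k$ in $S_k'$. They are therefore joined by a Legendrian isotopy of length less than
$\eta/N$ that is supported in $V_k$. Run this isotopy during $[t_{k-1},t_k]$.
Altogether we obtain a Legendrian isotopy $g_t$ from $g^0$ to $g^N$ with
$\ell(g_t)<\eta$. By Lemma~\ref{lem:ext}(a), $g_t=\phi_t\circ g^0$ for a contact
isotopy with $\|\phi_t\|_\alpha<\eta$.

For $t\in[t_{k-1},t_k]$, the maps $g_t$ and $f^k$ agree outside $D_k$, and both send
$D_k$ into $V_k$, which has diameter less than $\delta/2$. Since $f^k$ is
$\delta/2$-close to $f_t$, it follows that $g_t$ is $\delta$-close to $f_t$.

It remains to treat the two ends. Both $f_0$ and $g^0$ are loosenings of $f_0$ in $R_0$,
and both $g^N$ and $f_1$ are loosenings of $f_1$ in $R_1$. By (L2) and
Lemma~\ref{lem:ext}(b), there are contact isotopies $\psi^i_t$ with compact support in
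$U_i$ such that
\[
\psi^0_1\circ f_0=g^0,\qquad \psi^1_1\circ g^N=f_1 .
\]
The hypothesis on $U_i$ lets us replace $\psi^i_t$ by an isotopy with compact support in
$U_i$ that has the same time-one map and energy less than $\eps_i$. Now
$\phi_t\circ\psi^0_1\circ f_0=g_t$, and (a)--(d) all hold. \qed

\section{Proof of Corollary \ref{cor:displace}}

We may assume that $\Omega$ is open. Repeat Section~\ref{sec:proof} with $\Omega$ in
place of $R_1$ and with an arbitrary point $x_1$. The assumptions at $t=1$ were used
only to construct $\psi^1_t$, which we now omit. The concatenation of $\psi^0_t$ and
$\phi_t$ has energy less than $\eps_0+\eta$ and carries $f_0$ to $g^N$. Since $g^N$ is a
loosening of $f_1$ in $\Omega$ and $f_1(L)\subseteq\Omega$, its image lies in $\Omega$.
\qed

\end{document}
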